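\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cD}{\mathcal{D}}

\title{\LARGE Transversal Hamilton cycles in digraph collections of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cD=\{D_1,\ldots,D_n\}$ be a collection of digraphs on the same $n$ vertices. A directed Hamilton cycle is \textit{transversal} in $\cD$ if it can be formed by taking one edge from each $D_i$. Cheng, Li, Sun and Wang proved that such a cycle exists if every $D_i$ has minimum semi-degree at least $\frac n2$ and $n$ is sufficiently large. We prove this for every $n\geq 2$, which completes the solution of a problem of Chakraborti, Kim, Lee and Seo. More generally, we show that minimum out-degree at least $a$ and minimum in-degree at least $b$ force a transversal directed Hamilton cycle if and only if $a+b\geq n-1$ and $\max\{a,b\}\geq \frac n2$. Both results follow from a sharp theorem with a P\'osa-type condition on the in-degrees. The proof is elementary and self-contained. Its main tool is a closure lemma for digraphs of minimum out-degree at least $\frac n2$.
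\end{abstract}

\section{Introduction}

Many theorems in extremal graph theory find a given subgraph in a single host graph. Their transversal versions have one host graph for each edge of the subgraph, and require every host to contribute exactly one edge. The following formulation is due to Joos and Kim \cite{JK}.

\begin{definition}
Let $\mathcal{G}=\{G_1,\ldots,G_m\}$ be a collection of graphs or digraphs, not necessarily distinct, on a vertex set $V$. A graph or digraph $H$ with $V(H)\subseteq V$ is \textit{rainbow} in $\mathcal{G}$ if there is an injection $\varphi:E(H)\to[m]$ with $e\in E(G_{\varphi(e)})$ for every edge $e$. We call $\varphi(e)$ the \textit{color} of $e$. If in addition $H$ has $m$ edges, then $H$ is \textit{transversal} in $\mathcal{G}$.
\end{definition}

A transversal theorem contains the corresponding classical one as the case $G_1=\cdots=G_m$. Sometimes it needs a stronger hypothesis, as happens for Mantel's theorem \cite{ADGMS}. Aharoni (see \cite{ADGMS}) conjectured that Dirac's theorem needs no stronger hypothesis, and Joos and Kim proved this.

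\begin{theorem}[\cite{JK}]\label{thm:JK}
For $n\geq3$, any $n$ graphs on the same $n$ vertices, each of minimum degree at least $\frac n2$, have a transversal Hamilton cycle.
\end{theorem}

Theorem \ref{thm:JK} now has stability \cite{CS} and counting \cite{AC} versions, and Ore-type and Fan-type conditions have been considered as well \cite{LWY,CC}. The survey \cite{SWW} gives an overview of the area.

Less is known for digraphs. Chakraborti, Kim, Lee and Seo \cite{CKLS} found transversal Hamilton paths in collections of large tournaments, and transversal Hamilton cycles when the tournaments are strongly connected. They also raised the problem of proving a transversal version of the directed analogue of Dirac's theorem, which is the subject of this paper.

\subsection{Main results}

Our digraphs have no loops or parallel edges, but they may have cycles of length two. We write $\delta^+(D)$ and $\delta^-(D)$ for the minimum out-degree and the minimum in-degree of $D$. The smaller of the two is the \textit{minimum semi-degree} $\delta^0(D)$. For a collection $\cD$, the parameters $\delta^+(\cD)$, $\delta^-(\cD)$ and $\delta^0(\cD)$ are the minima over its members.

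Ghouila-Houri \cite{GH} proved that an $n$-vertex digraph $D$ with $\delta^0(D)\geq\frac n2$ has a directed Hamilton cycle. Cheng, Li, Sun and Wang obtained the transversal version for large $n$.

\begin{theorem}[\cite{CLSW}]\label{thm:CLSW}
There is $n_0$ such that, for $n\geq n_0$, every collection $\cD$ of $n$ digraphs on the same $n$ vertices with $\delta^0(\cD)\geq\frac n2$ has a transversal directed Hamilton cycle.
\end{theorem}

Their constant $n_0$ comes from a regularity lemma. Our first result removes it.

\begin{theorem}\label{thm:all}
For every $n\geq2$, every collection $\cD$ of $n$ digraphs on the same $n$ vertices with $\delta^0(\cD)\geq\frac n2$ has a transversal directed Hamilton cycle.
\end{theorem}

Applied to symmetric digraphs, this gives Theorem \ref{thm:JK} for all $n\geq 3$. The degree condition can also be weakened. The next theorem determines all pairs of lower bounds on $\delta^+$ and $\delta^-$ that suffice.

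\begin{theorem}\label{thm:range}
Let $n\geq2$ and $0\leq a,b\leq n-1$ be integers. The following are equivalent.
\begin{enumerate}
\item[{\rm (i)}] Every collection $\cD$ of $n$ digraphs on the same $n$ vertices with $\delta^+(\cD)\geq a$ and $\delta^-(\cD)\geq b$ has a transversal directed Hamilton cycle.
\item[{\rm (ii)}] Every $n$-vertex digraph $D$ with $\delta^+(D)\geq a$ and $\delta^-(D)\geq b$ has a directed Hamilton cycle.
\item[{\rm (iii)}] $a+b\geq n-1$ and $\max\{a,b\}\geq\frac n2$.
\end{enumerate}
\end{theorem}

For example, $\delta^+(\cD)\geq\lceil\frac n2\rceil$ and $\delta^-(\cD)\geq\lfloor\frac n2\rfloor-1$ are enough, which improves Theorem \ref{thm:CLSW} for large $n$ too. For a single digraph, the range $a+b\geq n$ is covered by \cite{GH}, and the pair $(\frac n2,\frac n2-1)$ can be read off from a characterization of Darbinyan \cite{Dar}.

We deduce both theorems from the following one, in which almost half of the vertices may have still smaller in-degree.

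\begin{theorem}\label{thm:posa}
Let $n\geq2$ and $d\geq\frac n2$ be integers, and let $\cD=\{D_1,\ldots,D_n\}$ be a collection of digraphs on $\{v_1,\ldots,v_n\}$ with $\delta^+(\cD)\geq d$. If
\begin{equation}\label{eq:posa}
d^-_{D_i}(v_j)\geq\min\{j,\,n-d-1\}\qquad\text{for all } i,j\in[n],
\end{equation}
then $\cD$ has a transversal directed Hamilton cycle.
\end{theorem}

Theorem \ref{thm:posa} is sharp for every $j\leq n-d-1$. For $j\in[n-1]$, let $H_{n,j}$ be the complete digraph on $\{v_1,\ldots,v_n\}$ with all edges from $\{v_{j+1},\ldots,v_n\}$ to $\{v_1,\ldots,v_j\}$ removed. It is not strongly connected, and
\begin{equation}\label{eq:example}
\delta^+(H_{n,j})=n-j-1,\qquad \delta^-(H_{n,j})=j-1.
\end{equation}
If $j\leq n-d-1$, then $n$ copies of $H_{n,j}$ satisfy all the hypotheses, except that the in-degree of the single vertex $v_j$ is too small by one.

Nash-Williams conjectured that a P\'osa-type condition on both the out-degree and the in-degree sequence forces a directed Hamilton cycle. See \cite{KO} for the statement and \cite{CKKO,KOT} for approximate versions. With $D_1=\cdots=D_n$, Theorem \ref{thm:posa} contains the case $\delta^+\geq\frac n2$ of this conjecture.

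\subsection{Notation and Organization}

{\bf Notation.} We put $[n]=\{1,\ldots,n\}$. The edge from $x$ to $y$ is $xy$, and $d_D^-(v)$ is the in-degree of $v$ in $D$. From now on all paths and cycles are directed, and a digraph is \textit{Hamiltonian} if it has a Hamilton cycle. A path may consist of one vertex. The number of vertices of a path or cycle $P$ is $|P|$, and juxtaposition denotes concatenation. For vertices $x,y$ of a cycle $C$, we write $x^+$ for the successor of $x$ on $C$, and $xCy$ for the path along $C$ from $x$ to $y$. Thus $xCx$ is a single vertex and $x^+Cx$ contains all vertices of $C$. Subpaths $xPy$ of a path $P$ are defined in the same way.

For $W\subseteq V(D)$, let $D^W$ be obtained from $D$ by adding all missing edges $xw$ with $w\in W$ and $x\neq w$. For a collection $\cD=\{D_1,\ldots,D_n\}$, put $\cD^W=\{D_1^W,\ldots,D_n^W\}$.

\medskip
\noindent{\bf Organization.} The rest of this section explains the method. Section 2 contains a counting lemma and a greedy lemma. Section 3 counts the ends of Hamilton paths with a given first vertex, and Section 4 derives the closure lemma for one digraph. The main theorems are proved in Section 5. Section 6 gives a corollary and an open question.

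\subsection{Discussion of the strategy}

The proof of Theorem \ref{thm:CLSW} in \cite{CLSW} combines regularity, absorption and an analysis of three extremal structures. We return instead to the elementary approach of Joos and Kim \cite{JK}. They attach a color to each vertex, form an auxiliary digraph in which each vertex sends the edges of its own color, and find a vertex of large in-degree by averaging. The same averaging appears earlier in the work of Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS} on hypergraph matchings.

As pointed out in \cite{CLSW}, the rotations used in \cite{JK} are not available in digraphs. A further difficulty is that the auxiliary digraph inherits only the out-degree condition. Our main new ingredient, Lemma \ref{lem:rotation}, deals with both points: it counts the ends produced by a rearrangement that reverses no edge, and it uses only out-degrees. The idea of counting ends of paths goes back to P\'osa \cite{Posa}, and that of adding edges without affecting Hamiltonicity to Bondy and Chv\'atal \cite{BC}.

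\subsection{Sketch of the proof of Theorem \ref{thm:posa}}

{\bf Step 1. Find many ends (Section 3).} Let $D$ be a non-Hamiltonian digraph with $\delta^+(D)\geq d\geq\frac n2$. If some Hamilton path starts at $u$, then the Hamilton paths starting at $u$ have at least $d+1$ different last vertices.

\medskip
\noindent{\bf Step 2. Prove a closure lemma for one digraph (Section 4).} By Step 1, adding all edges into a vertex of in-degree at least $n-d-1$ cannot make $D$ Hamiltonian. We deduce that $D$ has two vertices $w_1,w_2$ of in-degree at least $d+1$.

\medskip
\noindent{\bf Step 3. Prove a closure lemma for collections (Section 5).} Given a rainbow Hamilton path starting at $u$, we apply Step 2 to its auxiliary digraph. A vertex $t$ that precedes $w_1$ or $w_2$ does not need its color, because the closure lemma supplies its outgoing edge. We use this color for an edge from the last vertex to $u$. A refinement of Step 1 gives $d+1$ choices of the last vertex for the same $t$, and one of them works if $u$ has in-degree at least $n-d-1$ in every color. Hence all edges into such vertices may be added in all colors, after which the cycle can be built greedily.

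\section{Preliminaries}

\subsection{Segments of a cycle}

\begin{lemma}\label{lem:segments}
Let $C$ be a cycle and $K,Z\subseteq V(C)$. For each $s\in K$, let $I_s$ be the vertex set of a subpath of $C$ that ends at $s$. Suppose that
\begin{equation}\label{eq:segments}
|\{s'\in K: s\in I_{s'}\}|\leq|Z\cap I_s|\qquad\text{for every } s\in K.
\end{equation}
Then $|K|\leq|Z|$.
\end{lemma}

\begin{proof}
Put $\ell=|C|$, identify $V(C)$ with $\mathbb{Z}/\ell\mathbb{Z}$ so that $x^+=x+1$, and let $\pi:\mathbb{Z}\to V(C)$ be the projection. For $p\in\pi^{-1}(K)$, let $J_p$ be the interval of $|I_{\pi(p)}|$ consecutive integers whose largest element is $p$. Then $\pi$ maps $J_p$ bijectively onto $I_{\pi(p)}$.

Fix a positive integer $N$. We go through the integers $p\in\pi^{-1}(K)\cap[N\ell]$ in decreasing order and choose distinct integers $g(p)\in J_p\cap\pi^{-1}(Z)$. To see that this is possible, consider the turn of $p$ and put $s=\pi(p)$. There are $|Z\cap I_s|$ candidates. If one of them has been chosen as $g(q)$ for some $q>p$, then $g(q)\leq p<q$, and so $p\in J_q$. Hence $p<q<p+\ell$ and $s\in I_{\pi(q)}$. Different such $q$ therefore give different elements $\pi(q)\neq s$ of the set $\{s'\in K:s\in I_{s'}\}$, which also contains $s$. By \eqref{eq:segments}, at most $|Z\cap I_s|-1$ candidates have been used, so $g(p)$ can be chosen.

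All the chosen integers lie in $(-\ell,N\ell]$. Thus $N|K|\leq(N+1)|Z|$, and we let $N\to\infty$.
\end{proof}

\subsection{A greedy construction}

\begin{lemma}\label{lem:greedy}
Let $n\geq2$, and let $\cD=\{D_1,\ldots,D_n\}$ be a collection of digraphs on $\{v_1,\ldots,v_n\}$. If $d^-_{D_j}(v_j)\geq\min\{j,n-1\}$ for all $j\in[n]$, then $\cD$ has a transversal Hamilton cycle.
\end{lemma}

\begin{proof}
Start with $n$ one-vertex paths. For $j=1,\ldots,n-1$ in turn, we join two of the current paths by an edge of color $j$ entering $v_j$. Before step $j$ there are $n-j+1$ paths, and one of them starts at $v_j$. At most $n-1-j$ vertices other than $v_j$ fail to be in-neighbors of $v_j$ in $D_j$. So one of the other $n-j$ paths ends at an in-neighbor, and the step can be made. We obtain a Hamilton path starting at $v_n$. Since $d^-_{D_n}(v_n)=n-1$, an edge of color $n$ closes it.
\end{proof}

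\section{Ends of Hamilton paths}

We first describe two ways of turning a cycle into a path on the same vertices.

\begin{definition}[reachable]\label{def:reach}
Let $C$ be a cycle in a digraph $D$ and let $K\subseteq V(C)$. A vertex $z\in V(C)$ is \textit{$K$-reachable} if one of the following holds.
\begin{enumerate}
\item[{\bf (A1)}] $z\in K$. In this case put $R_z=z^+Cz$.
\item[{\bf (A2)}] $z\notin K$, and there are distinct $s_1,s_2\in K$ such that $s_1,s_2,z$ lie on $C$ in this cyclic order and $s_1s_2^+,\,s_2z^+\in E(D)$. In this case fix such $s_1,s_2$ and put
\[
R_z=(s_1^+Cs_2)(z^+Cs_1)(s_2^+Cz).
\]
\end{enumerate}
\end{definition}

In both cases $R_z$ is a path of $D$ with vertex set $V(C)$, which starts at $s^+$ for some $s\in K$ and ends at $z$. Every vertex other than $z$ has the same successor on $R_z$ as on $C$, apart from $s_1$ and $s_2$ in case {\bf (A2)}.

\begin{lemma}\label{lem:rotation}
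Let $C$ be a cycle in a digraph $D$, let $r$ be a positive integer, and let $K\subseteq V(C)$ be non-empty. Suppose that $|K|>|C|-r$ and that every vertex of $K$ has at least $r$ out-neighbors on $C$. Then at least $r+1$ vertices of $C$ are $K$-reachable.
\end{lemma}

\begin{proof}
Put $m=|C|-r$. As $K\neq\emptyset$ and $D$ has no loops, $m\geq1$. Suppose that the conclusion fails. Then there is a set $Z$ of $m$ vertices of $C$ that are not $K$-reachable. In particular, $Z\cap K=\emptyset$.

Say that $s\in K$ \textit{misses} $y\in V(C)$ if $y^+\neq s$ and $sy^+\notin E(D)$. Each $s\in K$ misses at most $|C|-1-r=m-1$ vertices. So, walking along $C$ from $s$, we meet a first vertex $f(s)\in Z$ that $s$ does not miss. Let $I_s$ be the vertex set of $f(s)Cs$. By definition, $s$ misses every vertex of $Z\setminus I_s$.

We claim that $s$ also misses every $s'\in K\setminus\{s\}$ with $s\in I_{s'}$. Put $z=f(s')$. The vertices $s,s',z$ are distinct and lie on $C$ in this cyclic order. Consequently $z^+\neq s'$ and $(s')^+\neq s$. Since $s'$ does not miss $z$, we have $s'z^+\in E(D)$. Since $z$ does not satisfy {\bf (A2)}, it follows that $s(s')^+\notin E(D)$. This proves the claim.

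Counting the vertices of $K$ and of $Z$ missed by $s$, we get
\[
\big(|\{s'\in K:s\in I_{s'}\}|-1\big)+\big(m-|Z\cap I_s|\big)\leq m-1.
\]
This is \eqref{eq:segments}. Lemma \ref{lem:segments} now gives $|K|\leq|Z|=|C|-r$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $d\geq\frac n2$ be an integer, and let $D$ be a non-Hamiltonian $n$-vertex digraph with $\delta^+(D)\geq d$. If $D$ has a Hamilton path starting at $u$, then the Hamilton paths starting at $u$ have at least $d+1$ different last vertices. In particular, $d_D^-(u)\leq n-d-2$.
\end{lemma}

\begin{proof}
Let $x_1\ldots x_n$ be a Hamilton path with $x_1=u$, and let $x_j$ be the out-neighbor of $x_n$ with the smallest index. Then $j\geq2$, and the cycle $x_j\ldots x_nx_j$ has at least $d+1$ vertices. Thus $V(D)$ can be partitioned into a path $P$ starting at $u$ and a cycle $C$ with $|C|\geq d+1$. Choose such a partition with $C$ as long as possible. Let $v$ be the last vertex of $P$ and put
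\[
K=\{s\in V(C):vs^+\in E(D)\}.
\]
As $n\leq2d$,
\[
|K|\geq d-(|P|-1)=d-n+|C|+1>|C|-d>0.
\]

Let $s\in K$. Then $P(s^+Cs)$ is a Hamilton path, so $su\notin E(D)$. If $s$ had an out-neighbor $y\neq u$ on $P$, then the cycle $(yPv)(s^+Cs)y$ and the rest of $P$ would contradict the choice of $C$. Hence all out-neighbors of $s$ lie on $C$.

By Lemma \ref{lem:rotation} with $r=d$, at least $d+1$ vertices $z$ are $K$-reachable. For each of them, $PR_z$ is a Hamilton path from $u$ to $z$. None of these vertices is $u$ or an in-neighbor of $u$, which gives the bound on $d_D^-(u)$.
\end{proof}

For collections we need the same number of ends, together with one fixed vertex whose outgoing edge will not need its color.

\begin{definition}[free]
Let $W$ be a set of vertices. A vertex $t$ of a path $R$ is \textit{$W$-free on $R$} if $t$ is the last vertex of $R$, or the successor of $t$ on $R$ lies in $W$.
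\end{definition}

\begin{lemma}\label{lem:free}
Let $d\geq\frac n2$ be an integer, and let $D$ be a non-Hamiltonian $n$-vertex digraph with $\delta^+(D)\geq d$ that has a Hamilton path starting at $u$. Let $W=\{w_1,w_2\}$ consist of two vertices of in-degree $n-1$. Then there are a vertex $t$ and a set $X\subseteq V(D)\setminus\{u\}$ with $|X|\geq d+1$ such that, for every $x\in X$, the vertex $t$ is $W$-free on some Hamilton path from $u$ to $x$.
\end{lemma}

\begin{proof}
Note that $u\notin W$, since otherwise the given path could be closed. We distinguish two cases.

\medskip
{\bf Case 1. $D-u$ has a Hamilton cycle $C$.}
\medskip

Put $K=\{s\in V(C):us^+\in E(D)\}$. Then $|K|\geq d>n-1-d=|C|-d$. Let $t_1,t_2$ be the predecessors of $w_1,w_2$ on $C$. For every $x\in K$, the path $uR_x$ is a Hamilton path on which both $t_1$ and $t_2$ are $W$-free. If $|K|\geq d+1$, we take $t=t_1$ and $X=K$.

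Suppose that $|K|=d$. No vertex of $K$ sends an edge to $u$, because $D$ is not Hamiltonian. So Lemma \ref{lem:rotation} applies with $r=d$ and gives a $K$-reachable vertex $z\notin K$. Let $s_1,s_2$ be as in {\bf (A2)}. If some $t_i$ is not in $\{s_1,s_2\}$, then it is $W$-free on the Hamilton path $uR_z$, and we put $t=t_i$. Otherwise $\{s_1,s_2\}=\{t_1,t_2\}$. Then the successor of $s_1$ on $uR_z$ is $s_2^+\in W$, and we put $t=s_1$. In both situations $t\in\{t_1,t_2\}$, so $X=K\cup\{z\}$ is as required.

\medskip
{\bf Case 2. $D-u$ is not Hamiltonian.}
\medskip

Call $(P,Q_1,Q_2)$ a \textit{cover} if $P,Q_1,Q_2$ are paths that partition $V(D)$ and start at $u,w_1,w_2$, respectively. Cutting the given Hamilton path before $w_1$ and $w_2$ produces a cover. For every cover, $PQ_1Q_2$ and $PQ_2Q_1$ are Hamilton paths and $Q_1Q_2w_1$ is a cycle. By the assumption of this case, $|P|\geq2$. In particular $n\geq4$ and $d\geq2$.

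Choose a cover $(P,Q_1,Q_2)$ with $|P|$ minimum and, subject to this, with $|Q_1|$ maximum.

\begin{claim}\label{cl:P}
If $(P,Q_1',Q_2')$ is a cover with this first path $P$, then the last vertices of $Q_1'$ and $Q_2'$ have no out-neighbors on $P$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:P}]
An edge from the last vertex of $Q_i'$ to $u$ would close the Hamilton path $PQ'_{3-i}Q'_i$. An edge to another vertex $y$ of $P$ would let us move the part of $P$ from $y$ onwards to the end of $Q_i'$. This contradicts the minimality of $|P|$.
\end{proof}

Let $t$ and $v$ be the last vertices of $Q_1$ and $Q_2$, respectively. The vertex $t$ has no out-neighbor $y\neq w_2$ on $Q_2$, since otherwise we could move $yQ_2v$ to the end of $Q_1$. Together with Claim \ref{cl:P}, this shows that $t$ has at least $d-1$ out-neighbors on $Q_1$. Hence $|Q_1|\geq d\geq2$, and the edge $tw_1$ closes $Q_1$ into a cycle $C$ with $t^+=w_1$. Put
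\[
K=\{s\in V(C)\setminus\{t\}:vs^+\in E(D)\}.
\]
The vertex $v$ has no out-neighbors on $P$ and at most $|Q_2|-1$ on $Q_2$. Discarding also the out-neighbor $w_1$, we obtain
\begin{equation}\label{eq:K}
|K|\geq d-|Q_2|=d-n+|P|+|C|\geq|C|-d+2>0.
\end{equation}

Let $s\in K$. Claim \ref{cl:P}, applied to the cover $(P,\,w_1Cs,\,Q_2(s^+Ct))$, shows that $s$ has no out-neighbor on $P$. If $s$ had an out-neighbor $y\neq w_2$ on $Q_2$, then we could remove $yQ_2v$ from $Q_2$ and insert it into $Q_1$ between $s$ and $s^+$. This contradicts the maximality of $|Q_1|$. Therefore $s$ has at least $d-1$ out-neighbors on $C$.

By \eqref{eq:K} and Lemma \ref{lem:rotation} with $r=d-1$, at least $d$ vertices $z$ of $C$ are $K$-reachable. For each of them, $PQ_2R_z$ is a Hamilton path from $u$ to $z$. The vertex $t$ is $W$-free on this path, since $t\notin K$ and $t^+=w_1$. Finally, $t$ is $W$-free on $PQ_1Q_2$, which ends at $v\notin V(C)$. We let $X$ consist of $v$ and the $K$-reachable vertices.
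\end{proof}

\section{Closure for a single digraph}

\begin{lemma}[Closure lemma]\label{lem:closure}
Let $d\geq\frac n2$ be an integer, let $D$ be an $n$-vertex digraph with $\delta^+(D)\geq d$, and let $W$ be a set of vertices of in-degree at least $n-d-1$. If $D^W$ is Hamiltonian, then so is $D$.
\end{lemma}

\begin{proof}
Take a minimal set $U\subseteq W$ such that $D^U$ is Hamiltonian, and suppose that there is a vertex $u\in U$. Deleting the edge entering $u$ from a Hamilton cycle of $D^U$ leaves a Hamilton path of $D^{U\setminus\{u\}}$ that starts at $u$. The latter digraph is not Hamiltonian, so $u$ has in-degree at most $n-d-2$ in it by Lemma \ref{lem:ends}. This contradicts $u\in W$. Hence $U=\emptyset$.
\end{proof}

Averaging alone gives a vertex of in-degree at least $d$. In a non-Hamiltonian digraph, the closure lemma gives the two vertices that we need for Lemma \ref{lem:free}.

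\begin{lemma}\label{lem:two}
Let $d\geq\frac n2$ be an integer. Every non-Hamiltonian $n$-vertex digraph $D$ with $\delta^+(D)\geq d$ has two vertices of in-degree at least $d+1$.
\end{lemma}

\begin{proof}
Put $k=n-d-1$, so that $0\leq k\leq d-1$. List the vertices as $v_1,\ldots,v_n$ in non-decreasing order of in-degree. Suppose first that $d_D^-(v_j)\geq j$ for all $1\leq j\leq k$. Then every vertex of $W=\{v_{k+1},\ldots,v_n\}$ has in-degree at least $k$. Lemma \ref{lem:greedy}, applied to $n$ copies of $D^W$, shows that $D^W$ is Hamiltonian. By Lemma \ref{lem:closure} so is $D$, a contradiction.

Hence there is $j$ with $1\leq j\leq d-1$ such that $v_1,\ldots,v_j$ have in-degree at most $j-1$. If $d_D^-(v_{n-1})\leq d$, then
\[
nd\leq|E(D)|\leq j(j-1)+(n-j-1)d+(n-1).
\]
Since $n-1\leq2d-1$, this gives $(j-1)(d-j)\leq-1$, which is impossible. Thus $v_{n-1}$ and $v_n$ have in-degree at least $d+1$.
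\end{proof}

\section{Proofs of Theorems \ref{thm:all}, \ref{thm:range} and \ref{thm:posa}}

We begin with the transversal counterpart of the last assertion of Lemma \ref{lem:ends}.

\begin{lemma}\label{lem:transversal}
Let $d\geq\frac n2$ be an integer, and let $\cD=\{D_1,\ldots,D_n\}$ be a collection of digraphs on a set $V$ of $n$ vertices with $\delta^+(\cD)\geq d$. Suppose that $\cD$ has a rainbow Hamilton path starting at a vertex $u$ with $d^-_{D_i}(u)\geq n-d-1$ for all $i\in[n]$. Then $\cD$ has a transversal Hamilton cycle.
\end{lemma}

\begin{proof}
For a bijection $\tau:V\to[n]$, define a digraph $A_\tau$ on $V$ by
\[
xy\in E(A_\tau)\quad\Longleftrightarrow\quad xy\in E(D_{\tau(x)}).
\]
Then $\delta^+(A_\tau)\geq d$, and every Hamilton cycle of $A_\tau$ is transversal in $\cD$. Suppose for a contradiction that no $A_\tau$ is Hamiltonian.

Define $\sigma:V\to[n]$ by giving each vertex the color of its outgoing edge on the given path, and giving the last vertex the unused color. Then $\sigma$ is a bijection, and $A_\sigma$ has a Hamilton path starting at $u$. By Lemma \ref{lem:two}, there is a set $W$ of two vertices of in-degree at least $d+1$ in $A_\sigma$. By Lemma \ref{lem:closure}, $A_\sigma^W$ is not Hamiltonian. Apply Lemma \ref{lem:free} to $A_\sigma^W$ to obtain a vertex $t$ and a set $X$.

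The set $X$ and the in-neighborhood of $u$ in $D_{\sigma(t)}$ are subsets of $V\setminus\{u\}$, and their sizes add up to at least $(d+1)+(n-d-1)=n$. So there is $x\in X$ with $xu\in E(D_{\sigma(t)})$. Let $R$ be a Hamilton path of $A_\sigma^W$ from $u$ to $x$ on which $t$ is $W$-free. Let $\tau$ be obtained from $\sigma$ by exchanging the values at $t$ and $x$, with $\tau=\sigma$ if $t=x$.

We check that $R$ together with $xu$ is a Hamilton cycle of $A_\tau^W$. The edge $xu$ lies in $A_\tau$, because $\tau(x)=\sigma(t)$. Every edge of $R$ entering $W$ lies in $A_\tau^W$. Any other edge of $R$ lies in $A_\sigma$ and starts at neither $t$ nor $x$, so it lies in $A_\tau$.

The digraphs $A_\sigma$ and $A_\tau$ differ only in edges starting at $t$ or $x$. Hence each vertex of $W$ has in-degree at least $d-1\geq n-d-1$ in $A_\tau$. By Lemma \ref{lem:closure}, $A_\tau$ is Hamiltonian, a contradiction.
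\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:posa}]
Let $S=\{v_j:j\geq n-d\}$. Since $d\geq1$, we have $v_n\in S$. By \eqref{eq:posa} and Lemma \ref{lem:greedy}, $\cD^S$ has a transversal Hamilton cycle. Take a minimal set $U\subseteq S$ such that $\cD^U$ has one, and suppose that there is a vertex $u\in U$. Deleting the edge entering $u$ from such a cycle leaves a rainbow Hamilton path of $\cD^{U\setminus\{u\}}$ that starts at $u$. By \eqref{eq:posa}, $u$ has in-degree at least $n-d-1$ in every color. Lemma \ref{lem:transversal} gives a transversal Hamilton cycle in $\cD^{U\setminus\{u\}}$, contrary to the choice of $U$. Hence $U=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Apply Theorem \ref{thm:posa} with $d=\lceil\frac n2\rceil$ and any ordering of the vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Taking all the digraphs equal shows that (i) implies (ii).

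Suppose that (iii) holds. Reversing all edges if necessary, we may assume that $a\geq\frac n2$. Since $b\geq n-a-1$, Theorem \ref{thm:posa} with $d=a$ gives (i).

Finally, suppose that (iii) fails. If $a+b\leq n-2$, then $H_{n,b+1}$ is a counterexample to (ii) by \eqref{eq:example}. Otherwise $a+b\geq n-1$ and $a,b<\frac n2$, so $n$ is odd and $a=b=\frac{n-1}{2}$. Then the complete bipartite digraph with parts of sizes $\frac{n-1}2$ and $\frac{n+1}2$ is a counterexample to (ii).
\end{proof}

\section{Concluding remarks}

We have determined, for every $n$, the minimum out-degree and in-degree conditions that force a transversal Hamilton cycle. Since Theorem \ref{thm:all} has no restriction on the order, it can be applied after contracting edges, however few vertices remain. Recall that a \textit{linear forest} is a union of vertex-disjoint paths.

\begin{corollary}
Let $0\leq r\leq n-2$, and let $\cD$ be a collection of $n$ digraphs on the same $n$ vertices with $\delta^0(\cD)\geq\frac{n+r}{2}$. Then every rainbow linear forest with $r$ edges extends, with its colors, to a transversal Hamilton cycle.
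\end{corollary}

\begin{proof}
Regard the forest as a partition of the vertex set into $n-r$ paths. For each of the $n-r$ unused colors $i$, form a digraph on the set of these paths, with an edge from $P$ to $Q\neq P$ if $D_i$ has an edge from the last vertex of $P$ to the first vertex of $Q$. Its minimum semi-degree is at least $(n-r-1)-(n-1-\delta^0(\cD))\geq\frac{n-r}{2}$. Now apply Theorem \ref{thm:all}.
\end{proof}

Ghouila-Houri \cite{GH} proved more generally that a strongly connected $n$-vertex digraph is Hamiltonian if the out-degree and in-degree of each vertex add up to at least $n$. Our argument needs a bound of $\frac n2$ on all out-degrees or on all in-degrees, and it does not answer the following question.

\begin{question}
Let $D_1,\ldots,D_n$ be strongly connected digraphs on the same $n$ vertices, each of minimum total degree at least $n$. Must they have a transversal directed Hamilton cycle?
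\end{question}

For the same reason, our method does not apply to the question in \cite{CLSW} on collections of oriented graphs with minimum semi-degree at least $\frac{3n-4}{8}$.

\begin{thebibliography}{99}

\bibitem{ADGMS} R. Aharoni, M. DeVos, S. Gonz\'alez Hermosillo de la Maza, A. Montejano and R. \v{S}\'amal. A rainbow version of Mantel's theorem. \textit{Adv. Comb.}, Paper No. 2, 2020.

\bibitem{AGS} R. Aharoni, A. Georgakopoulos and P. Spr\"ussel. Perfect matchings in $r$-partite $r$-graphs. \textit{European J. Combin.}, 30:39--42, 2009.

\bibitem{AC} M. Anastos and D. Chakraborti. Robust Hamiltonicity in families of Dirac graphs. arXiv:2309.12607.

\bibitem{BC} J. A. Bondy and V. Chv\'atal. A method in graph theory. \textit{Discrete Math.}, 15:111--135, 1976.

\bibitem{CKLS} D. Chakraborti, J. Kim, H. Lee and J. Seo. Hamilton transversals in tournaments. arXiv:2307.00912.

\bibitem{CC} A. Chen and H. Chen. Rainbow hamiltonicity and pancyclicity under a Fan-type condition. arXiv:2610.13977.

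\bibitem{CLSW} Y. Cheng, H. Li, W. Sun and G. Wang. Transversal Hamilton cycles in digraph collections. arXiv:2501.00998.

\bibitem{CS} Y. Cheng and K. Staden. Stability of transversal Hamilton cycles and paths. arXiv:2403.09913.

\bibitem{CKKO} D. Christofides, P. Keevash, D. K\"uhn and D. Osthus. A semi-exact degree condition for Hamilton cycles in digraphs. arXiv:1002.3910.

\bibitem{Dar} S. Kh. Darbinyan. A sufficient condition for the hamiltonian property of digraphs with large semi-degrees. arXiv:1111.1843.

\bibitem{GH} A. Ghouila-Houri. Une condition suffisante d'existence d'un circuit hamiltonien. \textit{C. R. Acad. Sci. Paris}, 251:495--497, 1960.

\bibitem{JK} F. Joos and J. Kim. On a rainbow version of Dirac's theorem. \textit{Bull. Lond. Math. Soc.}, 52:498--504, 2020.

\bibitem{KO} D. K\"uhn and D. Osthus. A survey on Hamilton cycles in directed graphs. \textit{European J. Combin.}, 33:750--766, 2012.

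\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown. Hamiltonian degree sequences in digraphs. \textit{J. Combin. Theory Ser. B}, 100:367--380, 2010.

\bibitem{LWY} L. Li, Y. Wang and G. Yan. Pancyclicity in graph families with the Ore-type condition. arXiv:2604.27535.

\bibitem{Posa} L. P\'osa. Hamiltonian circuits in random graphs. \textit{Discrete Math.}, 14:359--364, 1976.

\bibitem{SWW} W. Sun, G. Wang and L. Wei. Transversal structures in graph systems: a survey. arXiv:2412.01121.

\end{thebibliography}

\end{document}
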